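\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proof}{\noindent{\it Proof. }\ignorespaces}{\qed}
\newcommand{\Asc}{\mathrm{asc}}
\newcommand{\runs}{\mathrm{runs}}
\newcommand{\E}{\mathbb{E}}

\title{{\bf Randomized Online Scheduling of Intervals Below Ratio Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online preemptive scheduling of weighted intervals on one
machine. For equal length intervals, the optimal randomized competitive ratio
was known to lie between $1+\ln 2\approx1.693$ and $2$, and Fung, Poon and
Zheng conjectured that it equals $2$. We disprove the conjecture by giving an
algorithm with ratio at most $1+5/(4+4\ln 2)<1.7383$. The guarantee extends to
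monotone and D-benevolent instances. We then show that the optimal ratio for
equal length intervals can be computed to any precision, and that algorithms
choosing among finitely many deterministic algorithms come arbitrarily close to
it. Lastly, we raise the lower bound to $11/8+(\ln 2)/2>1.7215$. Thus neither
of the old bounds is tight, and the new ones differ by less than one percent.

\medskip\noindent
{\bf keywords}: interval scheduling; preemption; online algorithms;
randomization; lower bound
\end{abstract}

\section{Introduction}

In {\em online interval scheduling}, weighted intervals are revealed at their
left endpoints to a machine that can process one interval at a time. An
interval must be started when it arrives or not at all. The machine may abort
its current interval in favour of a new one, and it earns the weights of the
intervals that it completes. Our subject is how well a randomized algorithm can
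do against an oblivious adversary.

\paragraph{Types of instances.}
With unrestricted lengths and weights no constant ratio is possible, even for
randomized algorithms \cite{Woe94,CI98}. The standard restricted classes are:
\begin{enumerate}
\item {\em equal length} instances, with arbitrary weights;
\item {\em monotone} instances, in which $I$ ends no later than $J$ whenever
$I$ arrives before $J$;
\item {\em C-benevolent} and {\em D-benevolent} instances, in which the weight
is a convex increasing, respectively a nonincreasing, function of the length.
\end{enumerate}
We write $c^*$ for the infimum of the competitive ratios of randomized
algorithms on equal length instances.

\subsection{Previous work}

Woeginger \cite{Woe94} showed that the best deterministic ratio for equal
length intervals is $4$. Randomization was first shown to help on this class by
Miyazawa and Erlebach \cite{ME04}, under an extra assumption on the weights.
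Without that assumption, the ratio was lowered to $3.618$ in \cite{FPZ08} and
to $2.455$ by Epstein and Levin \cite{EL10}, who also proved that
$c^*\ge1+\ln2$.

The work closest to ours is that of Fung, Poon and Zheng \cite{FPZ14}. They
gave $2$-competitive algorithms for all the classes above, each using a single
random bit. They proved that no random choice between two deterministic
algorithms does better on equal length intervals, noted that no improvement was
known with three or more, and conjectured that $2$ is the true ratio. To our
knowledge the bounds $1+\ln2\le c^*\le2$ have not been improved since; they are
the ones quoted in the recent account of Borodin, He and Mottu \cite{BHM26}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline
 & upper bound & lower bound\\ \hline
equal length, monotone & 2 \cite{FPZ14} & 1.693 \cite{EL10}\\
 & 1.7383 [this paper] & 1.7215 [this paper]\\ \hline
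D-benevolent & 2 \cite{FPZ14} & 1.5 \cite{EL10} (surjective weight functions)\\
 & 1.7383 [this paper] & \\ \hline
\end{tabular}
\caption{Earlier and new bounds on the randomized competitive ratio}
\end{table}

\subsection{Our results}

We prove that
\[
1.7215<\frac{11}{8}+\frac{\ln2}{2}\ \le\ c^*\ \le\ 1+\frac{5}{4(1+\ln2)}<1.7383 .
\]
The upper bound (Section~\ref{sec:alg}) comes from replacing time by the value
of the offline optimum. On this new axis, the algorithm puts a linear cap on
the probability of being busy beyond each point, and is greedy subject to the
caps. We also show that every ratio achievable for equal length instances is
achievable for monotone and D-benevolent ones. In particular, $c^*$ is the
optimal ratio for monotone instances too.

In Section~\ref{sec:scheme} we give finite linear programs whose values
converge to $c^*$ at an explicit rate. They yield, for every $\epsilon>0$, a
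$(c^*+\epsilon)$-competitive algorithm that is {\em barely random}, meaning
here that it chooses among a number of deterministic algorithms that depends
only on $\epsilon$. This is a competitive-ratio approximation scheme in the
sense of G\"unther, Maurer, Megow and Wiese \cite{GMMW13}.

The lower bound (Section~\ref{sec:lb}) builds on the sets of overlapping
intervals of increasing weight used by Woeginger \cite{Woe94} and on the
randomized construction of Epstein and Levin \cite{EL10}. The new ingredient is
an extra stage in each round, which we call a slide.

We do not obtain a closed form for $c^*$, and we do not improve the upper
bounds of \cite{FPZ14} for C-benevolent instances or for jobs with restarts.

\section{Preliminaries}

An interval $I$ occupies the time $[r(I),d(I))$, where $r(I)<d(I)$, and has
weight $w(I)>0$. Instances are finite, and equal length intervals have length
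$1$. We write $OPT$ for the largest total weight of pairwise disjoint
intervals. An algorithm is {\em $c$-competitive} if its expected gain is at
least $OPT/c$ on every instance. Postponing an abortion never hurts, so we
assume that algorithms act only when an interval arrives. We put
$z^+=\max\{z,0\}$ and write $|A|$ for the Lebesgue measure of a set $A$ of
reals. A {\em run} of a set $S$ of integers is a maximal subset of consecutive
integers, and $\runs(S)$ is the number of runs.

\paragraph{Lists.}
A {\em list} is a sequence of items $1,\dots,n$ with weights $w_j>0$ and
integers $\pi_1\le\dots\le\pi_n$, where $0\le\pi_j<j$. When item $j$ arrives,
$w_j$ and $\pi_j$ are revealed. At that moment the items $i\le\pi_j$ have ended
and the others have not. The scheduling rules are the same as for intervals.
In particular, the item in process after the last arrival is completed.

An equal length instance, in order of arrival, is a list. Conversely, any list
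can be turned online into unit intervals with increasing arrival times $t_j$.
Put $t_1=0$, and $t_j=t_{j-1}+2$ if $j>1$ and $\pi_j=j-1$. Otherwise let $t_j$
be the midpoint of
\[
\bigl(\max\{t_{j-1},\,t_{\pi_j}+1\},\ t_{\pi_j+1}+1\bigr),
\]
where $t_0=-\infty$. This range is nonempty, since by induction
$t_{j-1}<t_{\pi_{j-1}+1}+1\le t_{\pi_j+1}+1$. Hence lists and equal length
instances admit the same competitive ratios.

\paragraph{The value axis.}
Let $b_0=0$ and $b_j=w_j+\max_{0\le i\le\pi_j}b_i$. Thus $b_j$ is the best
value of a schedule whose last item is $j$, and it is known when $j$ arrives.
Call $j$ a {\em record} if $b_j>b_i$ for all $i<j$. The maximum of the $b_i$
over a nonempty prefix of the list is attained at a record. So discarding all
other items changes neither $OPT$ nor the numbers $b_j$ of the records. After
renumbering we have a {\em reduced} list, in which
\[
0=b_0<b_1<\dots<b_n=OPT,\qquad w_j=b_j-a_j,\quad\text{where } a_j=b_{\pi_j}.
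\]
We picture item $j$ as the segment $(a_j,b_j]$, and put $\ell_j=b_j-b_{j-1}$.

\paragraph{Fractional algorithms.}
A fractional algorithm keeps a {\em mass} $x_i\ge0$ on each item. When $j$
arrives, it may lower the masses $x_i$ with $\pi_j<i<j$, and it chooses $x_j$,
subject to $\sum_{\pi_j<i\le j}x_i\le1$. Its gain is the final value of
$\sum_iw_ix_i$. The following rounding is routine; a similar one for matchings
appears in \cite{JZ24}.

\begin{lemma}\label{lem:round}
Fractional and randomized algorithms for lists can simulate each other with the
same (expected) gain. If all masses are always multiples of $1/D$, a uniform
choice among $D$ deterministic algorithms suffices.
\end{lemma}
\begin{proof}
Given a randomized algorithm, let $x_i$ be the probability that $i$ has been
started and not aborted. Conversely, suppose that the arrival of $j$ changes
the masses from $x$ to $x'$. If the machine holds an unfinished item $i$, keep
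it with probability $x'_i/x_i$. If the machine is now free, start $j$ with
probability $x'_j/(1-\sum_{\pi_j<i<j}x'_i)$. By induction, every mass equals
the probability that its item has been started and not aborted. For the last
claim, simulate $D$ machines, of which exactly $Dx_i$ hold each unfinished item
$i$, and follow a random one.
\end{proof}

\section{Algorithms for Scheduling Intervals}\label{sec:alg}

\subsection{Equal Length Instances}

Throughout this section,
\[
\beta=\frac{1+\ln2}{2},\qquad \rho=\beta-\frac38\approx0.4716 .
\]

\paragraph{Algorithm $CAP$.}
The algorithm works on the reduced list. For convenience its masses are scaled
up by the factor $1+\rho$. When item $j$ arrives, it imposes the constraints
\[
(C_i)\qquad x_i+x_{i+1}+\dots+x_j\ \le\ \rho+\frac{b_j-b_{i-1}}{w_j}
\qquad\qquad(\pi_j<i\le j).
\]
The first of them bounds the mass on unfinished items by $1+\rho$, as required.
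The old masses, together with $x_j=0$, satisfy all the constraints. Indeed, for
$\pi_j<i<j$ we have $a_{j-1}\le a_j\le b_{i-1}<b_{j-1}<b_j$, so
\[
\frac{b_{j-1}-b_{i-1}}{b_{j-1}-a_{j-1}}\le\frac{b_j-b_{i-1}}{b_j-a_j},
\]
and $(C_i)$ follows from its counterpart at the previous arrival.

$CAP$ first raises $x_j$ from $0$ until some constraint is tight. It then
repeats the following greedy exchange.
\begin{quote}
Let $i$ be the largest index for which $(C_i)$ is tight. If no item among
$i,\dots,j-1$ has positive mass and weight less than $w_j$, stop. Otherwise let
$k$ be a lightest such item. Move mass from $k$ to $j$ until $x_k=0$ or a
further constraint becomes tight.
\end{quote}
Moving mass from $k$ affects only the constraints with index above $k$. So a
tight constraint stays tight, and each exchange either empties an item or
increases $i$. The process therefore ends.

\paragraph{Competitive Analysis.}
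For $1\le i\le n$ let
\[
T_i=\max\{w_j:\ \pi_j<i\le j\}
\]
be the largest weight that arrives during the life of item $i$, its own
included. For a sequence $h=(h_1,\dots,h_n)$, put $h_0=0$ and define its
{\em ascent} by $\Asc(h)=\sum_{j=1}^n(h_j-h_{j-1})^+$. The analysis rests on
two lemmas. The first treats each weight threshold separately.

\begin{lemma}\label{lem:threshold}
For every $\theta>0$ there is a set $S_\theta$ with
$\{i:w_i\ge\theta\}\subseteq S_\theta\subseteq\{1,\dots,n\}$ such that the
final masses satisfy
\[
\sum_{i:\,w_i\ge\theta}x_i\ \ge\ \rho\cdot\runs(S_\theta)+\sum_{i\in S_\theta}\frac{\ell_i}{T_i}.
\]
\end{lemma}

The second is a statement about segments on a line and does not involve the
algorithm.

\begin{lemma}\label{lem:geom}
Let $0=b_0<b_1<\dots<b_n$ and $0\le a_1\le\dots\le a_n$, with $a_j\le b_{j-1}$
for all $j$. Put $J_j=(a_j,b_j]$ and $w_j=b_j-a_j$. For $y\in(0,b_n]$ define
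$w(y)=w_j$ if $y\in(b_{j-1},b_j]$, and $T(y)=\max\{w_j:y\in J_j\}$. Then
\[
\rho\cdot\Asc(w)+\int_0^{b_n}\frac{w(y)}{T(y)}\,dy\ \ge\ \beta\,b_n .
\]
\end{lemma}

\begin{theorem}\label{thm:upper}
$CAP$ is $\bigl(1+\frac{5}{4(1+\ln2)}\bigr)$-competitive on equal length
instances.
\end{theorem}
\begin{proof}
Choose $S_\theta$ to depend only on the set $\{i:w_i\ge\theta\}$; it is empty
for $\theta>\max_iw_i$. Let $h_i=|\{\theta:i\in S_\theta\}|$, so that
$h_i\ge w_i$. The quantity $(h_i-h_{i-1})^+$ is at most the measure of those
$\theta$ for which a run of $S_\theta$ starts at $i$. Integrating
Lemma~\ref{lem:threshold} over $\theta$ therefore gives
\begin{equation}\label{eq:h}
\sum_iw_ix_i\ \ge\ \rho\cdot\Asc(h)+\sum_i\ell_i\frac{h_i}{T_i}.
\end{equation}
Define $w'_0=0$ and $w'_j=\min\{h_j,\,w'_{j-1}+\ell_j\}$. Since
$w_j\le w_{j-1}+\ell_j$, induction gives $w_j\le w'_j\le h_j$. Moreover,
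\[
(w'_j-w'_{j-1})^+\le(h_j-h_{j-1})^++(h_{j-1}-w'_{j-1})-(h_j-w'_j).
\]
This is immediate if $w'_j\ge w'_{j-1}$, and otherwise it holds because
$w'_j=h_j$. Summing over $j$ shows that $\Asc(w')\le\Asc(h)$.

The numbers $a'_j=b_j-w'_j$ are nondecreasing and satisfy $0\le a'_j\le a_j$.
So Lemma~\ref{lem:geom} applies to the segments $(a'_j,b_j]$. Its functions
$w'(y)$ and $T'(y)$ satisfy $w'(y)\le h_i$ and $T'(y)\ge T_i$ on
$(b_{i-1},b_i]$. Hence the right side of (\ref{eq:h}) is at least
$\beta b_n=\beta\cdot OPT$. Undoing the scaling and applying
Lemma~\ref{lem:round}, we obtain the ratio $(1+\rho)/\beta=1+5/(8\beta)$.
\end{proof}

It remains to prove the two lemmas.

\medskip\noindent{\it Proof of Lemma~\ref{lem:threshold}.}
Call an item {\em heavy} if its weight is at least $\theta$, and {\em light}
otherwise. Let $M(k)$ be the current mass on the heavy items among $1,\dots,k$.
Let $F(k)$ be the minimum of
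$\rho\cdot\runs(S)+\sum_{i\in S}\ell_i/T_i$ over all $S\subseteq\{1,\dots,k\}$
that contain every heavy item up to $k$. Define $F^\circ(k)$ in the same way,
except that a run containing $k$ is not charged $\rho$. Then
$F(0)=F^\circ(0)=0$, and
\begin{equation}\label{eq:F}
F^\circ(k)\le F(k)\le F^\circ(k)+\rho,\qquad
F^\circ(k)\le F^\circ(k-1)+\ell_k/T_k .
\end{equation}
Also $F(k)\le F(k-1)$ when $k$ is light. We show by induction that, after item
$j$ has been processed,
\[
M(k)\ge F^\circ(k)\ \text{ for all } 0\le k\le j,\qquad\text{and}\qquad M(j)\ge F(j).
\]
The case $j=n$ is the lemma.

If $j$ is light, no heavy item loses mass. So $M(k)$ is unchanged for $k<j$,
and $M(j)=M(j-1)\ge F(j-1)\ge F(j)\ge F^\circ(j)$.

Now let $j$ be heavy. Consider the first iteration of the exchange rule at whose
start no light item among $i,\dots,j-1$ has positive mass, where $i$ is the
index chosen in that iteration. The stopping iteration has this property, so a
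first one exists. Before it, only light items have lost mass. From then on,
mass moves only within $\{i,\dots,j\}$. Thus, at the end, $M(k)$ is unchanged
for $k<i$, the constraint $(C_i)$ is tight, and all the mass on $i,\dots,j$ is
on heavy items.

Note that $T_m\ge w_j$ for $i\le m\le j$. For $i\le k<j$, subtracting
$(C_{k+1})$ from the tight constraint $(C_i)$ and using (\ref{eq:F}) gives
\[
M(k)\ge M(i-1)+\frac{b_k-b_{i-1}}{w_j}
\ge F^\circ(i-1)+\sum_{m=i}^k\frac{\ell_m}{T_m}\ge F^\circ(k).
\]
In the same way,
$M(j)=M(i-1)+\rho+(b_j-b_{i-1})/w_j\ge F^\circ(j)+\rho\ge F(j)$.
\qed

\noindent{\it Proof of Lemma~\ref{lem:geom}.}
Let $\phi(s)=s-\beta-\frac12\ln s$. This function is convex and has its minimum
$\phi(\frac12)=0$. Also $\phi(1)<\frac12$, and
\[
\eta:=\int_{1/2}^1\phi(s)\,ds=\frac38-\frac{\ln2}{2}=\frac12-\rho .
\]
The inequality to be proved can be rewritten as
\begin{equation}\label{eq:goal}
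\frac12\int_0^{b_n}\ln\frac{T(y)}{w(y)}\,dy-\rho\cdot\Asc(w)
\ \le\ \int_0^{b_n}\phi\Bigl(\frac{w(y)}{T(y)}\Bigr)dy .
\end{equation}
Rank the indices by weight, heaviest highest, breaking ties in a fixed way.
Give each point $y$ to the highest ranked $t$ with $y\in J_t$. Let
$G_t\subseteq J_t$ be the set given to $t$, and put $u_t=w_t-|G_t|$. We show
that
\[
Q=\sum_t\Bigl(\eta w_t-\frac{u_t}2\Bigr)^+
\]
lies between the two sides of (\ref{eq:goal}).

\smallskip\noindent{\it The right side.}
Let $\bar\phi$ be $0$ on $[0,\frac12]$ and equal to $\phi$ on $[\frac12,1]$.
It is nondecreasing, and $\bar\phi\le\min\{\phi,\frac12\}$. A point $y\in G_t$
lies in $(b_{j-1},b_j]$ for some $j\le t$. So $w(y)\ge y-a_j\ge y-a_t$, while
$T(y)=w_t$. Consequently
\[
\int_{G_t}\phi\Bigl(\frac{w(y)}{T(y)}\Bigr)dy
\ \ge\ \int_{G_t}\bar\phi\Bigl(\frac{y-a_t}{w_t}\Bigr)dy
\ \ge\ \eta w_t-\frac{u_t}2 .
\]
The first integral is also nonnegative. Summing over $t$ shows that the right
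side of (\ref{eq:goal}) is at least $Q$.

\smallskip\noindent{\it The left side.}
For $\theta>0$, let $\mathcal R_\theta$ be the set of runs of
$\{j:w_j\ge\theta\}$, and let $H(\theta)=|\{y:w(y)<\theta\le T(y)\}|$. Then
\begin{equation}\label{eq:layers}
\Asc(w)=\int_0^\infty\#\mathcal R_\theta\,d\theta,\qquad
\int_0^{b_n}\ln\frac{T(y)}{w(y)}\,dy=\int_0^\infty\frac{H(\theta)}{\theta}\,d\theta .
\end{equation}
Take a run $R=\{i,\dots,k\}\in\mathcal R_\theta$, and let $t(R)$ be its highest
ranked index. The segments of $R$ have union $U_R=(a_i,b_k]$. We have
$b_{i-1}-a_i<\theta$, because this difference is $0$ if $i=1$ and is at most
$w_{i-1}$ otherwise. Hence $|U_R|\le\theta+(b_k-b_{i-1})$.

Every point of $J_{t(R)}\setminus G_{t(R)}$ lies in a segment that outranks
$t(R)$. It therefore lies in $U_{R'}$ for a run $R'$ such that $t(R')$ outranks
$t(R)$. Adding the sets $U_R$ in decreasing order of the rank of $t(R)$, we get
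\[
|\{y:T(y)\ge\theta\}|=\Bigl|\bigcup_RU_R\Bigr|\le\sum_R\bigl(|U_R|-u_{t(R)}\bigr).
\]
The lengths $b_k-b_{i-1}$ of the runs add up to $|\{y:w(y)\ge\theta\}|$, so
$H(\theta)\le\sum_R(\theta-u_{t(R)})$. By (\ref{eq:layers}), the left side of
(\ref{eq:goal}) is at most
\[
\int_0^\infty\sum_{R\in\mathcal R_\theta}\Bigl(\eta-\frac{u_{t(R)}}{2\theta}\Bigr)d\theta .
\]
A given index $t$ occurs as $t(R)$ at most once for each $\theta$, and only for
$\theta\le w_t$. Its term is then at most $\eta-u_t/(2w_t)$. So the integral is
at most $Q$.
\qed

\subsection{Monotone and D-benevolent Instances}

Both classes reduce to lists. As in \cite{Woe94,FPZ14}, we use the fact that in
a D-benevolent instance it is always safe to switch to an interval that ends
sooner.

\begin{theorem}\label{thm:transfer}
A $c$-competitive algorithm for equal length instances yields one for monotone
instances and one for D-benevolent instances, with the same random choices. In
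particular, both classes admit the ratio $1+\frac5{4(1+\ln2)}$.
\end{theorem}
\begin{proof}
Number the intervals $I_1,I_2,\dots$ by arrival time, ordering simultaneous
arrivals by deadline. In both classes,
\begin{equation}\label{eq:nest}
i<j\ \text{ and }\ d(I_j)<d(I_i)\quad\Longrightarrow\quad w(I_j)\ge w(I_i).
\end{equation}
(In a monotone instance the premise never holds.) Form a list in which
$w_j=w(I_j)$ and $\pi_j$ is the largest $k<j$ with $d(I_k)\le r(I_j)$, or $0$
if there is none. If $I_i$ and $I_j$ are disjoint and $i<j$, then $i\le\pi_j$.
So the optimum of the list is at least that of the instance.

Simulate the given algorithm on this list. When it starts item $i$, start
$I_i$. As long as it holds $i$, switch to any newly arrived interval that ends
strictly before the one in process. By (\ref{eq:nest}), the interval in process
has weight at least $w_i$. It also has the earliest deadline among those of
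$I_i,I_{i+1},\dots$ seen so far. Hence it has been completed by the first
arrival $j$ with $\pi_j\ge i$, and it is also completed if the input ends
before such an arrival. We therefore gain at least as much as the simulated
algorithm.
\end{proof}

\section{Barely Random Algorithms Approaching the Optimal Ratio}\label{sec:scheme}

For an integer $N\ge1$, let $\mathcal L_N$ be the set of reduced lists with
integer weights and $OPT\le N$. This set is finite and closed under taking
prefixes. A fractional algorithm for it is specified by the mass $x_i^L$ on
item $i$ after the list $L$, for each $L\in\mathcal L_N$ and each item $i$ of
$L$. The rules for fractional algorithms are linear in these variables, and so
are the conditions
\[
\sum_iw_ix_i^L\ge z\cdot OPT(L)\qquad(L\in\mathcal L_N).
\]
Let $1/c_N$ be the maximum of $z$ in this linear program. It has a rational
optimal solution, with common denominator $D$, say. By Lemma~\ref{lem:round},
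this gives an algorithm $A_N$ that chooses uniformly among $D$ deterministic
algorithms and is $c_N$-competitive on all lists with integer weights and
$OPT\le N$.

\begin{theorem}\label{thm:scheme}
Let $k\ge2$ be an integer and $N=k^{2k}$. Then
\[
c_N\le c^*\le(1-1/k)^{-4}c_N .
\]
The ratio on the right is achieved on equal length, monotone and D-benevolent
instances by a uniform choice among $k^2D$ deterministic algorithms.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:round}, a $c$-competitive algorithm gives a feasible solution
with $z=1/c$. Hence $c_N\le c^*$. For the rest, it suffices by
Theorem~\ref{thm:transfer} to treat unit intervals.

We use random shifting. Choose $\sigma$ and $\tau$ independently and uniformly
modulo $k$. Discard each interval that arrives in a slot $[m,m+1)$ with
$m\equiv\sigma$, and each interval whose weight lies in $[k^{2m},k^{2m+2})$
for an integer $m\equiv\tau$. The expected optimum of what remains is at least
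$(1-1/k)^2OPT$.

The remaining intervals arrive in {\em blocks} of $k-1$ consecutive slots.
Intervals of different blocks are disjoint, and a schedule has at most $k-1$
intervals from each block. The remaining weights lie in the {\em bands}
$[k^{2m},k^{2m+2k-2})$ with $m\equiv\tau+1$.

Within a block, we run $A_N$ on the intervals of the highest band seen so far,
and restart it whenever a higher band appears. In band $m$, a weight $w$ is
replaced by the integer $\lfloor w/k^{2m-1}\rfloor$. This integer lies in
$[k,k^{2k-1})$. So the rounding loses a factor of at most $1-1/k$, and the
rounded optimum is less than $N$.

The last copy of $A_N$ in a block sees all the intervals of the highest band
that occurs in the block, say band $m$. All lower bands have weights less than
$k^{2m-2}$. Their contribution to a schedule of the block is thus less than
$k^{2m-1}$, which is at most $1/k$ of the optimum of the block. Ignoring them
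loses one more factor of $1-1/k$. Finally, by linearity of expectation, all
copies of $A_N$ may share the same random choice.
\end{proof}

Together with Theorem~\ref{thm:upper}, this shows that a constant number of
deterministic algorithms suffices for a ratio below $1.7383$. The linear
programs are far too large to give useful numerical bounds.

\section{Lower Bound for Equal Length Intervals}\label{sec:lb}

\begin{theorem}\label{thm:lower}
No randomized algorithm for equal length intervals has a competitive ratio
smaller than $\frac{11}8+\frac{\ln2}2$.
\end{theorem}

By Yao's principle, it is enough to give finite distributions over lists on
which the ratio of $\E[OPT]$ to the expected gain of any deterministic
algorithm is at least this value in the limit.

\subsection{Constructing the Sequence of Intervals}

Fix an integer $K\ge2$. The list has at most $K$ rounds. We say that item $j$
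is released {\em after} item $i$ if $\pi_j=i$. In round $k$ put
$\lambda=\lambda_k=2^{k-1}$, and proceed as follows, with independent draws.
\begin{description}
\item[Ramp.] For $v=\lambda,\lambda+1,\dots,2\lambda$, release an item $R_k(v)$
of weight $v$ after $R_{k-1}(X_{k-1})$. In round $1$, these items have $\pi=0$.
\item[Slide.] If $k\ge2$, draw $U$ uniformly from $\{0,\dots,\lambda-1\}$ and
put $Y_k=\max\{X_{k-1},U\}$. For $y=X_{k-1}+1,\dots,Y_k$, release an item of
weight $2\lambda$ after $R_{k-1}(y)$.
\item[Jump.] If $k=K$, stop. Otherwise draw $X_k\in\{\lambda,\dots,2\lambda\}$
with $\Pr[X_k\ge v]=\lambda/v$ for each $v$ in this range. If $X_k=2\lambda$,
stop; if not, go on to round $k+1$.
\end{description}
In round $k\ge2$ we have $\lambda/2\le X_{k-1}\le Y_k<\lambda$. So the items
referred to exist, and the numbers $\pi_j$ are nondecreasing. Round $k$ is
reached with probability $1/\lambda_k$.

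\subsection{The Gains of the Algorithm and of $OPT$}

\begin{lemma}\label{lem:alg}
Every deterministic algorithm has expected gain at most $K+1$.
\end{lemma}
\begin{proof}
A {\em checkpoint} is a moment just after the algorithm has reacted to the last
item of a ramp or to an item of a slide. In a round $k\ge2$, we label the
checkpoints $X_{k-1},\dots,Y_k$. At a checkpoint of round $k$, let $q$ be the
probability, given the items released so far, that it is the last checkpoint of
the round. The {\em rent} of the checkpoint is $\lambda_kq$ if $k<K$, and
$2\lambda_Kq$ if $k=K$. Given that a round is reached, the sum of its values
$q$ has expectation $1$. So the expected total rent is $(K-1)+2=K+1$.

The item in process at a checkpoint, if there is one, pays the rent. It
suffices to show that the expected gain from each item is at most the expected
rent that it pays. An item can be completed only in the step that follows a
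checkpoint at which it is in process. For an item $I$ of round $k$ with weight
$v$, this checkpoint belongs to round $k$ or round $k+1$. We treat the two
rounds separately.

\smallskip\noindent{\it Round $k$.}
Suppose $I$ is in process at a checkpoint of round $k<K$. It is completed in
the next step only if the round ends there and $X_k\ge v$. This has probability
$q\lambda_k/v$, so the expected gain in this step is at most the rent
$\lambda_kq$. In round $K$, the expected gain is $qv\le2\lambda_Kq$.

\smallskip\noindent{\it Round $k+1$.}
Condition on a history in which $I$ is still in process at the first checkpoint
of round $k+1$. Write $\lambda=\lambda_{k+1}$, so that $v\le\lambda$. Within
this round the algorithm learns only that the slide continues. So its behaviour
towards $I$ is determined by the last label up to which it would keep $I$.

Suppose first that $I=R_k(v)$ and that it would be kept up to label $v-1$. Here
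$v>X_k$, since $I$ has not ended. The gain is at most $v$. Rent is paid at all
checkpoints with label at most $v-1$, so its expectation is at least
\[
\lambda\Pr[Y_{k+1}\le v-1]=\lambda\Pr[U\le v-1]=v .
\]
In every other case, $I$ is completed only if the round ends at a checkpoint at
which $I$ is in process. If this has probability $p$, the expected gain is $pv$
and the expected rent is at least $p\lambda$.
\end{proof}

\begin{lemma}\label{lem:opt}
As $K\to\infty$, we have
$\E[OPT]\ge\bigl(\frac{11}8+\frac{\ln2}2-o(1)\bigr)K$.
\end{lemma}
\begin{proof}
If the list stops in round $k\ge2$, then the items
$R_1(X_1),\dots,R_{k-2}(X_{k-2})$, $R_{k-1}(Y_k)$ and the last item released
form a schedule. Its value is
$X_1+\dots+X_{k-1}+2\lambda_k+(Y_k-X_{k-1})$. Hence $OPT$ is at least the sum,
over the rounds $k$ with $2\le k<K$ that are reached, of
\[
Z_k=X_k+(Y_k-X_{k-1})\cdot\mathbf 1[X_k=2\lambda_k].
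\]
Condition on reaching round $k$, and let $\lambda=\lambda_k$. As $k\to\infty$,
\[
\frac{\E[X_k]}\lambda=1+\sum_{v=\lambda+1}^{2\lambda}\frac1v\ \longrightarrow\ 1+\ln2 .
\]
For $\lambda/2\le x<\lambda$, the event $X_{k-1}=x$ has conditional probability
$\lambda/(x(x+1))$. Given this event, $Y_k-x$ has mean
$(\lambda-x)(\lambda-x-1)/(2\lambda)$. Therefore
\[
\frac{\E[Y_k-X_{k-1}]}\lambda
=\sum_{x=\lambda/2}^{\lambda-1}\frac{(\lambda-x)(\lambda-x-1)}{2\lambda x(x+1)}
\ \longrightarrow\ \int_{1/2}^1\frac{(1-s)^2}{2s^2}\,ds=\frac34-\ln2 .
\]
The event $X_k=2\lambda$ has probability $\frac12$ and is independent of
$Y_k-X_{k-1}$. Since round $k$ is reached with probability $1/\lambda$, its
contribution to the bound on $\E[OPT]$ tends to
\[
1+\ln2+\frac12\Bigl(\frac34-\ln2\Bigr)=\frac{11}8+\frac{\ln2}2 .
\]
Summing over $k$ proves the lemma.
\end{proof}

Theorem~\ref{thm:lower} follows from Lemmas~\ref{lem:alg} and~\ref{lem:opt} by
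letting $K\to\infty$. If the slides are left out, the same computation gives
the bound $1+\ln2$ of \cite{EL10}.

\section{Conclusion}

We have shown that the optimal randomized ratio for equal length intervals,
which is also that for monotone instances, lies between $1.7215$ and $1.7383$.
It is the limit of the computable numbers $c_N$, and barely random algorithms
approach it. The upper bound holds for D-benevolent instances as well.

It remains open whether $c^*$ has a closed form, and how many deterministic
algorithms are needed for a ratio below $2$. It is also open whether $2$ can be
beaten on C-benevolent instances. There a nested interval is lighter than the
one containing it, so property (\ref{eq:nest}) fails. For equal length jobs
with restarts, Theorem~\ref{thm:lower} applies because intervals are a special
case, but it is far from the upper bound of $3$ in \cite{FPZ14}.

\begin{thebibliography}{GMMW13}

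\bibitem[BHM26]{BHM26} A.~Borodin, C.~He and N.~Mottu.
Revisiting real-time interval and throughput maximization.
arXiv:2607.16163, 2026.

\bibitem[CI98]{CI98} R.~Canetti and S.~Irani.
Bounding the power of preemption in randomized scheduling.
{\em SIAM Journal on Computing} 27, 1998.

\bibitem[EL10]{EL10} L.~Epstein and A.~Levin.
Improved randomized results for the interval selection problem.
{\em Theoretical Computer Science} 411, 2010.

\bibitem[FPZ08]{FPZ08} S.~P.~Y. Fung, C.~K. Poon and F.~Zheng.
Online interval scheduling: randomized and multiprocessor cases.
{\em Journal of Combinatorial Optimization} 16, 2008.

\bibitem[FPZ14]{FPZ14} S.~P.~Y. Fung, C.~K. Poon and F.~Zheng.
Improved randomized online scheduling of intervals and jobs.
{\em Theory of Computing Systems} 55, 2014. arXiv:1204.2933.

\bibitem[GMMW13]{GMMW13} E.~G\"unther, O.~Maurer, N.~Megow and A.~Wiese.
A new approach to online scheduling: approximating the optimal competitive
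ratio. In {\em Proc.\ SODA}, 2013. arXiv:1204.0897.

\bibitem[JZ24]{JZ24} T.~Jiang and Y.~Zhang.
Edge arrival online matching: the power of free disposal on acyclic graphs.
arXiv:2410.21727, 2024.

\bibitem[ME04]{ME04} H.~Miyazawa and T.~Erlebach.
An improved randomized on-line algorithm for a weighted interval selection
problem. {\em Journal of Scheduling} 7, 2004.

\bibitem[Woe94]{Woe94} G.~J. Woeginger.
On-line scheduling of jobs with fixed start and end times.
{\em Theoretical Computer Science} 130, 1994.

\end{thebibliography}

\end{document}
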